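\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Inequalities of ideal norms in number fields\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every number field $K$ we determine all inequalities that bound the norm of a product of ideals from below by norms of other products, are invariant under scaling the ideals, and hold in every order of $K$. If $K$ has degree $n$, such an inequality holds if and only if its additive analogue holds for the Hilbert functions of the divisor-closed sets of at most $n$ monomials. For instance, $N(I^m)\geq N(I)^m$ with $m\geq2$ holds in all orders of $K$ exactly when $n\leq 2m+1$. We also find, in every degree, the optimal substitute for the inequality $N(IJ)\geq N(I)N(J)$. The proof rests on a decomposition theorem for modules over one-dimensional Cohen--Macaulay rings.
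\end{abstract}

\section{Introduction}

Let $R$ be a \emph{number ring}, that is, a subring of a number field; we always exclude fields. The norm of a non-zero ideal $I$ is the index $N(I)=[R:I]$. It is multiplicative when $R$ equals its normalization $\tilde R$, and otherwise one has to be content with inequalities.

Marseglia \cite{Mar} proved that the norm is \emph{super-multiplicative}, meaning that $N(IJ)\geq N(I)N(J)$, when all ideals of $R$ are generated by three elements. This covers quadratic and cubic orders. He also showed that if some ideal needs four generators, then the inequality fails in a ring between $R$ and $\tilde R$.

The norm nevertheless obeys laws in higher degree. We will see that $N(I^2)\geq N(I)^2$ in all quartic and quintic orders. This in turn breaks down in degree six. If $\theta^6=\theta+1$ and $p$ is prime, then in $R=\Z+p\Z[\theta]$ the ideal $I=(p,p\theta^2,p\theta^3)$ has norm $p^4$, while $I^2=p^2\Z[\theta]$ has norm $p^7$. Our aim is to find all laws of this kind, for any number of ideals and in every degree.

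The answer is combinatorial. Let $\N=\{0,1,2,\dots\}$ and order $\N^r$ componentwise. Consider monomials in variables each of which carries one of the \emph{colours} $1,\dots,r$. The degree of a monomial is the vector in $\N^r$ formed by its degrees in the $r$ colours. A \emph{staircase} is a finite non-empty set $S$ of monomials that contains all divisors of its elements. We put
\[
h_S(\ba)=\#\{w\in S:\ w\neq1,\ \deg w\leq \ba\}\qquad(\ba\in\N^r).
\]
For ideals $I_1,\dots,I_r$ we write $I^{\ba}=I_1^{a_1}\cdots I_r^{a_r}$. Finally, for a non-zero ideal $I$ let
\[
\nu(I)=\frac{[\tilde R:I\tilde R]}{N(I)}.
\]
The numerator is multiplicative in $I$, so $\nu$ records the whole failure of multiplicativity of the norm. Here is our main result.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree $n$, let $\bt\in\N^r$, and let $c_\ba$, for $\ba\in\N^r$, be non-negative real numbers, almost all zero. Consider the inequality
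\begin{equation}\label{eq:nu}
\nu(I^\bt)\leq\prod_\ba \nu(I^\ba)^{c_\ba}.
\end{equation}
The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $h_S(\bt)\leq\sum_\ba c_\ba h_S(\ba)$ for every staircase $S$ with $\#S\leq n$;
\item \eqref{eq:nu} holds in every number ring, for all non-zero ideals $I_1,\dots,I_r$ such that $I^\bt$ can be generated by $n$ elements;
\item \eqref{eq:nu} holds in every order of $K$, for all non-zero ideals $I_1,\dots,I_r$.
\end{enumerate}
When $\sum_\ba c_\ba\ba=\bt$, inequality \eqref{eq:nu} is the same as
\begin{equation}\label{eq:N}
N(I^\bt)\geq\prod_\ba N(I^\ba)^{c_\ba}.
\end{equation}
\end{theorem}

The condition $\sum c_\ba\ba=\bt$ says that \eqref{eq:N} is unaffected by multiplying the ideals by scalars. Condition (i) is a finite check. In particular the valid inequalities depend only on the degree of $K$. We work out three cases.

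\begin{corollary}\label{cor:main}
Let $K$ be a number field of degree $n\geq2$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $m=a_1+\dots+a_s$, with $s\geq2$ and positive integers $a_i$. The inequality
\[
N(I^m)\geq N(I^{a_1})\cdots N(I^{a_s})
\]
holds for all non-zero ideals of all orders of $K$ if and only if $n\leq 3m-s+1$.
\item For all non-zero ideals $I,J$ of an order $R$ of $K$ we have
\[
N(IJ)\geq \frac{N(I)N(J)}{[\cO_K:R]^{\gamma_n}},\qquad\text{where}\quad
\gamma_n=\max_{2\leq w\leq n}\frac{w+1-\lceil2\sqrt w\,\rceil}{w-1}.
\]
Equality is attained in infinitely many orders of $K$.
\item If $n\leq3$, then every inequality \eqref{eq:N} with $\sum c_\ba\ba=\bt$ that involves only exponents $\ba\leq\bt$ holds in all orders of $K$.
\end{enumerate}
\end{corollary}

For $n=2,\dots,9$ the exponent $\gamma_n$ equals $0,0,\frac13,\frac13,\frac25,\frac25,\frac37,\frac12$. Part (c) gives for example $N(IJL)^2\geq N(IJ)N(IL)N(JL)$ in every cubic order.

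We deduce Theorem \ref{thm:main} from two more precise statements. In the first, $d_M(I)$ is the multiplicity of $I$ on $M$ minus the length of $M/IM$. For $M=R$ this is the local form of $\log\nu(I)$.

\begin{theorem}\label{thm:dec}
Let $R$ be a Cohen--Macaulay local ring of dimension one and $M$ a finitely generated torsion-free $R$-module. Let $I_1,\dots,I_r$ be ideals of finite colength, and assume that $I^\bt$ can be generated by $n$ elements. Then there are staircases $S_1,\dots,S_l$, where $l\geq0$, each with at most $n$ elements, such that
\[
d_M(I^\ba)\geq\sum_{i=1}^l h_{S_i}(\ba)\qquad\text{for all }\ba\in\N^r,
\]
with equality for $\ba=\bt$.
\end{theorem}

\begin{theorem}\label{thm:real}
Let $K$ be a number field of degree $n$, let $p\geq n$ be a prime that splits completely in $K$, and let $S$ be a staircase with $\#S\leq n$. Then some order of index $p^{\#S-1}$ in $\cO_K$ has non-zero ideals $I_1,\dots,I_r$ with $\nu(I^\ba)=p^{h_S(\ba)}$ for all $\ba\in\N^r$.
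\end{theorem}

For two ideals we can also decide the question for the extensions of one given ring. The case $\alpha=\beta=1$ of the next result is the main theorem of \cite{Mar}, since (i) then says that $g\leq3$.

\begin{theorem}\label{thm:pair}
Let $R$ be a number ring, let $g$ be the least integer such that every ideal of $R$ can be generated by $g$ elements, and let $\alpha,\beta\geq1$ be real numbers. The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\min(uv,g)-1\leq\alpha(u-1)+\beta(v-1)$ for all integers $u,v\geq1$;
\item $\nu(IJ)\leq\nu(I)^\alpha\nu(J)^\beta$ for all non-zero ideals $I,J$ of every ring $R'$ with $R\subseteq R'\subseteq\tilde R$.
\end{enumerate}
\end{theorem}

The argument of \cite{Mar} finds, locally and up to exchanging $I$ and $J$, an element $x\in I$ with $IJ/xJ$ cyclic. This is special to three generators. Our method is to choose one composition series that stays strictly decreasing after multiplication by every $I^\ba$. Each of its steps then produces a multigraded algebra, which we compress to a staircase.

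The ingredients have a history. Composition series of integrally closed ideals were studied by Watanabe \cite{Wat}, and integral closure is used to compare colengths with multiplicities by Ma, Quy and Smirnov \cite{MQS}. The comparison of $[I\tilde R:I]$ with $[\tilde R:R]$, which underlies $\nu$, is due to Fr\"ohlich \cite{Fro}. Compression of monomials belongs to the circle of ideas around Macaulay's theorem \cite{CL}, and the passage from a staircase to a set of points is the distraction construction of \cite{Har}. Upper bounds for the colength of a product in a polynomial ring, which go in the direction opposite to ours, can be found in \cite{LLSZ}.

Two questions are not settled here. We do not characterize the individual rings that are super-multiplicative, and we do not treat inequalities with several norms on the larger side (see Remark \ref{rmk:limit}).

Section \ref{sec:prelim} relates $\nu$ to local multiplicities. In Section \ref{sec:cases} we derive Corollary \ref{cor:main}. Theorem \ref{thm:dec} is proved in Section \ref{sec:dec}, and the remaining theorems in Section \ref{sec:real}.

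\section{Preliminaries}\label{sec:prelim}

All rings are commutative with $1$, local rings are Noetherian, and $\ell$ denotes length. A number ring $R$ is Noetherian of dimension one, its non-zero ideals have finite index, and $\tilde R$ is a Dedekind domain in which $R$ has finite index; see \cite{Ste} or \cite[Section 2]{Mar}.

Computing $[\tilde R:I]$ in two ways gives
\begin{equation}\label{eq:def}
\nu(I)=\frac{[\tilde R:R]}{[I\tilde R:I]}.
\end{equation}
We use this formula to define $\nu$ on fractional ideals. It shows that $\nu(xI)=\nu(I)$ for $x\neq0$ in the fraction field, and that $\nu(I)\leq[\tilde R:R]$. Since the norm of $\tilde R$ is multiplicative,
\begin{equation}\label{eq:mult}
\nu(I^\ba)N(I^\ba)=\prod_j[\tilde R:I_j\tilde R]^{a_j}.
\end{equation}
This proves the last assertion of Theorem \ref{thm:main}.

\begin{definition}
Let $R$ be a Cohen--Macaulay local ring of dimension one, $M$ a finitely generated torsion-free module and $I$ an ideal of finite colength, possibly $R$ itself. We put
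\[
e_M(I)=\lim_{a\to\infty}\frac{\ell(M/I^aM)}{a},\qquad d_M(I)=e_M(I)-\ell(M/IM).
\]
The limit is the Hilbert--Samuel multiplicity. We omit the index when $M=R$.
\end{definition}

\begin{lemma}\label{lem:local}
For a non-zero ideal $I$ of a number ring $R$ we have
\[
\nu(I)=\prod_\fm \#(R/\fm)^{d(I_\fm)},
\]
where $\fm$ runs over the maximal ideals of $R$.
\end{lemma}
\begin{proof}
Let $f=[\tilde R:R]$. From $fI^a\tilde R\subseteq I^a\subseteq I^a\tilde R$ and \eqref{eq:def} we get $f/[\tilde R:f\tilde R]\leq\nu(I^a)\leq f$ for all $a$. By the Chinese Remainder Theorem, $N(I^a)=\prod_\fm\#(R/\fm)^{\ell(R_\fm/I^a_\fm)}$, and only the finitely many $\fm\supseteq I$ contribute. Hence \eqref{eq:mult} gives
\[
[\tilde R:I\tilde R]=\lim_{a\to\infty} N(I^a)^{1/a}=\prod_\fm\#(R/\fm)^{e(I_\fm)}.
\]
Now divide by $N(I)$.
\end{proof}

We will use four classical facts.
\begin{enumerate}[label=(F\arabic*)]
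\item For a local ring $(R,\fm,k)$ there is a flat local homomorphism $R\to R'$ to a local ring whose maximal ideal is $\fm R'$ and whose residue field is an algebraic closure of $k$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}.
\item In a local ring of dimension one with infinite residue field, every ideal $I$ of finite colength contains an element $x$ with $I^{a+1}=xI^a$ for all large $a$ \cite[Section 8.3]{HS}.
\item Let $P$ be a polynomial ring over a field in finitely many coloured variables, and $\mathfrak a$ an ideal homogeneous for the $\N^r$-grading. Then $P/\mathfrak a$ has a basis of monomials that is closed under taking divisors. One takes the monomials outside an initial ideal of $\mathfrak a$ \cite[Theorem 15.3]{Eis}.
\item Suppose that a staircase has $\sigma_j$ monomials of total degree $j$. If $j\geq1$ and $\sigma_j\leq j$, then $\sigma_{j+1}\leq\sigma_j$. This is a case of Macaulay's bound \cite[Theorem 4.2.10]{BH}.
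\end{enumerate}

\section{Powers, pairs and the cubic case}\label{sec:cases}

In this section we prove Corollary \ref{cor:main}, assuming Theorems \ref{thm:main} and \ref{thm:real}.

\begin{proof}[Proof of Corollary \ref{cor:main}(a)]
We must decide when
\begin{equation}\label{eq:powers}
h_S(m)\leq h_S(a_1)+\dots+h_S(a_s)
\end{equation}
holds for all one-coloured staircases with $\#S\leq n$.

Let $\#S\leq3m-s+1$, and let $a_1$ be the largest of the $a_i$. With $\sigma_j$ as in (F4), we have $h_S(a)=\sigma_1+\dots+\sigma_a$. Let $b\geq1$ be the least integer with $\sigma_b\leq\min(b,2)$.

If $b>a_1$, then $\sigma_1\geq2$ and $\sigma_j\geq3$ for $2\leq j\leq a_1$. So the right side of \eqref{eq:powers} is at least $\sum_i(3a_i-1)=3m-s\geq\#S-1\geq h_S(m)$.

Suppose that $b\leq a_1$. By (F4) the sequence $\sigma_j$ is non-increasing from $j=b$ on, and $\sigma_i\geq2\geq\sigma_b$ for $1\leq i<b$. Hence $\sigma_j\leq\sigma_i$ whenever $1\leq i\leq a_1<j$. Now $h_S(m)-h_S(a_1)$ is a sum of $m-a_1$ such terms $\sigma_j$, while $h_S(a_2)+\dots+h_S(a_s)$ is a sum of $m-a_1$ such terms $\sigma_i$. This proves \eqref{eq:powers}.

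For the converse, list the monomials $X^iY^j$ with $j\leq2$ in order of increasing degree. For $a\geq1$, exactly $3a$ of them have degree at most $a$. The first $3m-s+2$ form a staircase $S$, and they have degree at most $m$ because $s\geq2$. So $h_S(m)=3m-s+1$, whereas $\sum_i h_S(a_i)\leq3m-s$.
\end{proof}

For pairs of ideals we need one observation. Let $S$ be a staircase in two colours and put $u=1+h_S(1,0)$ and $v=1+h_S(0,1)$. An element of $S$ of degree at most $(1,1)$ is the product of two elements of $S$, of degrees at most $(1,0)$ and $(0,1)$. Therefore
\begin{equation}\label{eq:uv}
1+h_S(1,1)\leq\min(uv,\#S).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:main}(b)]
Let $\#S\leq n$ and $w=1+h_S(1,1)$. By \eqref{eq:uv} we have $w\leq n$ and $u+v\geq\lceil2\sqrt w\,\rceil$. Hence
\[
h_S(1,0)+h_S(0,1)\geq\lceil2\sqrt w\,\rceil-2\geq(1-\gamma_n)h_S(1,1).
\]
As $0\leq\gamma_n<1$, Theorem \ref{thm:main} gives $\nu(IJ)^{1-\gamma_n}\leq\nu(I)\nu(J)$. By \eqref{eq:mult},
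\[
\frac{N(I)N(J)}{N(IJ)}=\frac{\nu(IJ)}{\nu(I)\nu(J)}\leq\nu(IJ)^{\gamma_n}\leq[\cO_K:R]^{\gamma_n}.
\]

To get equality, take $w$ attaining the maximum that defines $\gamma_n$. Write $\lceil2\sqrt w\,\rceil=u+v$ with integers $u,v$ such that $|u-v|\leq1$. Then $u+v-1\leq w\leq uv$. Let $S$ consist of $1$, of $u-1$ variables $X_i$ of the first colour, of $v-1$ variables $Y_j$ of the second colour, and of $w+1-u-v$ of the products $X_iY_j$. For each of the infinitely many primes $p\geq n$ that split completely in $K$, Theorem \ref{thm:real} gives an order of index $p^{w-1}$ with ideals $I,J$ such that $\nu(IJ)/(\nu(I)\nu(J))=p^{w+1-u-v}=p^{(w-1)\gamma_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}(c)]
We check condition (i) of Theorem \ref{thm:main}. We may discard the monomials of $S$ whose degree is not $\leq\bt$. Since $\#S\leq3$, every element of $S$ is a power of a single variable.

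Put $\lambda_j(i)=\sum_{\ba:\,a_j\geq i}c_\ba$. This is non-increasing in $i$, and $\sum_{i=1}^{t_j}\lambda_j(i)=\sum_\ba c_\ba a_j=t_j$. Hence $\lambda_j(1)+\dots+\lambda_j(b)\geq b$ for $b\leq t_j$. If $X,\dots,X^b$ are the positive powers in $S$ of a variable of colour $j$, they contribute $b$ to $h_S(\bt)$ and $\lambda_j(1)+\dots+\lambda_j(b)$ to $\sum c_\ba h_S(\ba)$. Summing over the variables finishes the proof.
\end{proof}

\begin{remark}\label{rmk:limit}
Staircases do not govern inequalities with several norms on the larger side. Every staircase has $h_S(1,0)+h_S(0,1)\leq h_S(1,1)$, but $N(I)N(J)\geq N(IJ)$ fails for $I=J=(2,2i)$ in $\Z[2i]$.
\end{remark}

\section{Proof of Theorem \ref{thm:dec}}\label{sec:dec}

We begin with the combinatorial step, which turns a graded algebra into a staircase.

\begin{lemma}\label{lem:compress}
Let $P$ be a polynomial ring over a field $k$ in finitely many coloured variables, with at least one variable of each colour. Let $F$ be an $\N^r$-graded quotient of $P$ with $F_\bt\neq0$. Then there is a staircase $S$, all of whose elements have degree $\leq\bt$, such that
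\[
\#S=\dim_kF_\bt\qquad\text{and}\qquad 1+h_S(\ba)\leq\dim_kF_\ba\quad\text{for all }\ba\leq\bt.
\]
\end{lemma}
\begin{proof}
By (F3) there is a finite divisor-closed set $T$ of monomials of degree $\leq\bt$ that has exactly $\dim F_\ba$ elements of each degree $\ba\leq\bt$. Single out one variable $X_j$ of each colour $j$. We first arrange that $T$ is \emph{stable}: replacing one factor $Y$ of colour $j$ in an element of $T$ by $X_j$ gives an element of $T$.

Fix $X=X_j$ and another variable $Y$ of colour $j$. For a monomial $w$ prime to $XY$ and $s\geq0$, put
\[
E(w,s)=\{i:\ 0\leq i\leq s,\ wX^{s-i}Y^i\in T\},\qquad c(w,s)=\#E(w,s).
\]
Clearly $c(w',s)\geq c(w,s)$ if $w'$ divides $w$. We claim that
\begin{equation}\label{eq:shadow}
c(w,s-1)\geq\min(c(w,s),s)\qquad(s\geq1).
\end{equation}
If $E(w,s)=\{0,\dots,s\}$, then $c(w,s-1)=s$. Otherwise choose $i_0\in\{0,\dots,s\}$ outside $E(w,s)$. Dividing by $X$ when $i<i_0$ and by $Y$ when $i>i_0$ gives an injection $E(w,s)\to E(w,s-1)$. This proves the claim.

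Now let
\[
T'=\{wX^{s-i}Y^i:\ 0\leq i<c(w,s)\},
\]
with $w$ and $s$ ranging as above. It has as many elements as $T$ in each degree. It is also divisor-closed. Indeed, division by a variable occurring in $w$ stays in $T'$ because $c(w',s)\geq c(w,s)$. Division by $X$ or $Y$ gives a monomial $wX^{s-1-i'}Y^{i'}$ with $i'<\min(c(w,s),s)$, which lies in $T'$ by \eqref{eq:shadow}.

If $T'\neq T$, the sum of the exponents of $X_1,\dots,X_r$ over all elements is larger for $T'$ than for $T$. This sum is bounded. So after finitely many replacements we have $T'=T$ for all choices of $X$ and $Y$, which means that $T$ is stable.

Write $X^{\ba}=X_1^{a_1}\cdots X_r^{a_r}$. Let $S$ be the set of monomials $w$ prime to $X_1\cdots X_r$ such that $\deg w\leq\bt$ and $wX^{\bt-\deg w}\in T$. Then $\#S=\dim F_\bt>0$, and $S$ is divisor-closed by stability. If $w\in S$ and $\deg w\leq\ba\leq\bt$, then $wX^{\ba-\deg w}$ divides an element of $T$ and so belongs to $T$. These monomials are distinct and have degree $\ba$, whence $1+h_S(\ba)\leq\dim F_\ba$.
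\end{proof}

The next lemma supplies the composition series. For a torsion-free module $M$ and a subring $B$ of the total ring of fractions $Q$ of $R$, we form $BM$ inside $Q\otimes_RM$.

\begin{lemma}\label{lem:chain}
Let $(R,\fm,k)$ be a Cohen--Macaulay local ring of dimension one with $k$ algebraically closed, and $M$ a finitely generated torsion-free $R$-module. Let $R\subseteq B\subseteq Q$ be a ring that is finite over $R$, and put $\fc=\{x\in R: xB\subseteq R\}$. There are submodules
\[
M=M_0\supset M_1\supset\dots\supset M_l=\fc M
\]
such that $M_{i-1}/M_i\simeq k$ and $BM_{i-1}\neq BM_i$ for $1\leq i\leq l$.
\end{lemma}
\begin{proof}
The conductor $\fc$ is an ideal of $B$ and contains a non-zerodivisor of $R$. So $BM/\fc M$ is a $B$-module of finite length. Choose a chain of $B$-modules from $BM$ down to $\fc M$ with simple quotients. Each quotient is a residue field of $B$, hence a finite extension of $k$, hence equal to $k$.

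Intersect this chain with $M$ and delete repetitions. The successive quotients are then isomorphic to $k$. Each $M_i$ is the intersection of $M$ with a $B$-module, so $M_i=M\cap BM_i$. Therefore the modules $BM_i$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Let $\fm$ be the maximal ideal and $k$ the residue field. An extension $R\to R'$ as in (F1) preserves lengths, and hence the dimension and the numbers $d_M(I^\ba)$. By flatness, an element of $\fm$ that is regular on $R$ and $M$ stays regular on $R'$ and $M\otimes_RR'$. So $R'$ is Cohen--Macaulay and $M\otimes_RR'$ is torsion-free. Also $I^\bt R'$ is generated by $n$ elements. We may therefore assume that $k$ is algebraically closed.

\emph{Step 1: normalizing the ideals.} Choose $x_j\in I_j$ as in (F2). The ideal $x_jR$ contains a power of $I_j$, so $x_j$ is a non-zerodivisor. Put $L_j=x_j^{-1}I_j\subseteq Q$. Then $R\subseteq L_j$, and the increasing sequence of powers of $L_j$ is eventually constant. Hence $B=\bigcup_\ba L^\ba$ is a ring, finite over $R$.

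Write $x=\prod_jx_j^{a_j}$. For every $b\geq0$ we have $x^bM\subseteq(I^\ba)^bM\subseteq x^bBM$, and $x^bBM/x^bM\simeq BM/M$ has finite length. Since $\ell(M/x^bM)=b\,\ell(M/xM)$, it follows that $e_M(I^\ba)=\ell(M/xM)$. Thus
\begin{equation}\label{eq:d}
d_M(I^\ba)=\ell(I^\ba M/xM)=\ell(L^\ba M/M).
\end{equation}
In particular $d_M(I^\ba)$ is non-decreasing in $\ba$.

\emph{Step 2: a sum of Hilbert functions.} Take $M_0,\dots,M_l$ as in Lemma \ref{lem:chain} and put
\[
F^{(i)}=\bigoplus_{\ba\in\N^r}F^{(i)}_\ba,\qquad F^{(i)}_\ba=L^\ba M_{i-1}/L^\ba M_i\qquad(1\leq i\leq l).
\]
These are vector spaces over $k$, because $\fm M_{i-1}\subseteq M_i$. From $R\subseteq L^\ba\subseteq B$ we get $L^\ba\fc M=\fc M$, so
\[
\sum_i\dim F^{(i)}_\ba=\ell(L^\ba M/\fc M)=\ell(L^\ba M/M)+l.
\]
By \eqref{eq:d} this says that
\begin{equation}\label{eq:sum}
d_M(I^\ba)=\sum_{i=1}^l\bigl(\dim F^{(i)}_\ba-1\bigr).
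\end{equation}

\emph{Step 3: properties of the summands.} Fix $i$ and choose $z\in M_{i-1}\setminus M_i$. Then $M_{i-1}=Rz+M_i$, so multiplication by $z$ gives surjections
\begin{equation}\label{eq:onto}
L^\ba/\fm L^\ba\longrightarrow F^{(i)}_\ba.
\end{equation}
Choose finitely many generators of each $L_j$. Let $P$ be the polynomial ring over $k$ with one variable of colour $j$ for each generator of $L_j$. Multiplication by the generators makes $F^{(i)}$ a graded $P$-module. By \eqref{eq:onto} it is generated by the class of $z$, which has degree zero. So $F^{(i)}$ is isomorphic to a graded quotient of $P$.

As $L^\bt\simeq I^\bt$ is generated by $n$ elements, \eqref{eq:onto} also gives $\dim F^{(i)}_\bt\leq n$. Moreover $F^{(i)}_\bt\neq0$. Otherwise $L^\bt M_{i-1}=L^\bt M_i$, and multiplying by $B$ would give $BM_{i-1}=BM_i$.

\emph{Step 4: conclusion.} Let $S_i$ be the staircase that Lemma \ref{lem:compress} attaches to $F^{(i)}$. It has at most $n$ elements, and $h_{S_i}(\bt)=\#S_i-1=\dim F^{(i)}_\bt-1$. By \eqref{eq:sum} we obtain the required inequality for $\ba\leq\bt$, with equality for $\ba=\bt$.

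For arbitrary $\ba$, let $\ba'$ be the componentwise minimum of $\ba$ and $\bt$. All elements of $S_i$ have degree $\leq\bt$, so $h_{S_i}(\ba)=h_{S_i}(\ba')$. Since $d_M(I^\ba)\geq d_M(I^{\ba'})$ by Step 1, the inequality holds for $\ba$ as well.
\end{proof}

\section{Proof of Theorems \ref{thm:real}, \ref{thm:main} and \ref{thm:pair}}\label{sec:real}

For subspaces $U,V$ of an algebra we write $UV$ for the span of the products. We first realize a staircase by functions on its own exponent vectors.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\ff$ be a product of $\#S$ distinct primes of $\cO_K$ above $p$. Identify $A=\cO_K/\ff$ with the ring of functions $S\to\F_p$. The order $R=\Z+\ff$ is the preimage of the constants, and it has index $p^{\#S-1}$.

For a variable $X$, let $\epsilon_X\in A$ be the function that sends a monomial to its exponent of $X$. Let $U_j$ be the span of $1$ and of the $\epsilon_X$ with $X$ of colour $j$. For a monomial $w=\prod_XX^{w_X}$ put
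\[
f_w=\prod_X\ \prod_{i=0}^{w_X-1}(\epsilon_X-i).
\]
The space $U^\ba=U_1^{a_1}\cdots U_r^{a_r}$ consists of the polynomials in the $\epsilon_X$ of degree $\leq\ba$. So it is spanned by the $f_w$ with $\deg w\leq\ba$.

For $w'\in S$ we have $f_w(w')=0$ unless $w$ divides $w'$. Hence $f_w=0$ if $w\notin S$. If $w\in S$, all its exponents are at most $n-1<p$, so $f_w(w)=\prod_Xw_X!\neq0$. By triangularity the $f_w$ with $w\in S$ are linearly independent. Thus $\dim U^\ba=1+h_S(\ba)$.

Let $L_j\subseteq\cO_K$ be the preimage of $U_j$. It is a fractional $R$-ideal containing $R$. The product $L^\ba$ contains $\ff$ and maps onto $U^\ba$, so it is the preimage of $U^\ba$. As $L^\ba\cO_K=\cO_K$, formula \eqref{eq:def} gives $\nu(L^\ba)=[L^\ba:R]=p^{h_S(\ba)}$. The ideals $I_j=pL_j\subseteq R$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and take ideals as in (ii). At each maximal ideal $\fm$, Theorem \ref{thm:dec} applied to $M=R_\fm$ gives
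\[
d(I^\bt_\fm)=\sum_ih_{S_i}(\bt)\leq\sum_\ba c_\ba\sum_ih_{S_i}(\ba)\leq\sum_\ba c_\ba\,d(I^\ba_\fm).
\]
By Lemma \ref{lem:local} this proves (ii). Every ideal of an order of $K$ is generated by $n$ elements, even as a group, so (ii) implies (iii). Finally, infinitely many primes split completely in $K$, so (iii) implies (i) by Theorem \ref{thm:real}.
\end{proof}

In Theorem \ref{thm:pair} the ring is given. Its residue fields may be small and its primes need not split, so a different construction is needed. For $u=v=2$ the next lemma does the work of the theorem of Lenstra used in \cite[Theorem 5.7]{Mar}.

\begin{lemma}\label{lem:sub}
Let $k$ be a field and $A$ a $k$-algebra of finite dimension $n$. Assume that $A$ is a product of algebras of the form $k[\theta]$ with $\theta$ a unit. For all integers $u,v\geq1$ there are subspaces $U,V\subseteq A$ with
\[
\dim U\leq u,\quad\dim V\leq v,\quad UA=VA=A,\quad\dim UV=\min(uv,n).
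\]
\end{lemma}
\begin{proof}
Let $E=k^u$, and let $E^\infty$ be the space of finitely supported sequences $\xi=(\xi_0,\xi_1,\dots)$ in $E$. We view $E^q$ as the subspace where $\xi_j=0$ for $j\geq q$. Write $n=qu+s$ with $0\leq s<u$. We construct a linear map $f\colon E\to A$ and elements $y_0,y_1,\dots$ of $A$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $f(E)A=A$, each component of each $y_j$ is zero or a unit, and $y_j=0$ for $j>q$;
\item the map $\mu\colon E^\infty\to A$, $\xi\mapsto\sum_jf(\xi_j)y_j$, is surjective, and its restriction to $E^q$ is injective.
\end{enumerate}
We add one factor at a time, starting from $A=0$. Suppose that $f$ and the $y_j$ are given for $A$. By (1) and (2), forgetting $\xi_0,\dots,\xi_{q-1}$ identifies $\ker\mu$ with $Z\oplus E\oplus E\oplus\cdots$, where $Z\subseteq E$ sits in position $q$ and has dimension $u-s$. Choose a basis $e_0,\dots,e_{u-1}$ of $E$ such that $e_s,\dots,e_{u-1}$ span $Z$.

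Let $C=k[\theta]$ be the next factor, of dimension $b$, and write $n+b=q'u+s'$ with $0\leq s'<u$. Give $f(e_i)$ the $C$-component $\theta^i$. Give $y_j$ the $C$-component $\theta^{u(j-q)}$ for $q\leq j\leq q'$, and $0$ otherwise. Then (1) holds for $A\times C$.

The $C$-component of the new map sends the basis vectors of $Z\oplus E\oplus\cdots$ in positions $q,\dots,q'$ to the consecutive powers
\[
\theta^s,\ \theta^{s+1},\ \dots,\ \theta^{u(q'-q+1)-1}.
\]
Since $\theta$ is a unit, any $b$ consecutive powers form a basis of $C$. The list has $b+u-s'\geq b$ terms, so the new map is surjective. The vectors in positions less than $q'$ account for the first $b-s'$ terms if $q'>q$, and for none if $q'=q$. Their images are independent, so the new map is injective on $E^{q'}$. This completes the construction.

Put $U=f(E)$ and let $V$ be the span of $y_0,\dots,y_{v-1}$. Then $UV=\mu(E^v)$ has dimension $uv$ if $v\leq q$, and $n$ if $v>q$. In both cases this is $\min(uv,n)$.

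It may happen that $y_0,\dots,y_{v-1}$ all vanish in some factors of $A$. In those factors replace the component of $y_0$ by $1$. The projection of $UV$ to the other factors is unchanged, so $\dim UV$ does not drop, and it cannot exceed $\min(uv,n)$. Now $VA=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Assume (i). By \eqref{eq:uv}, every staircase with at most $g$ elements satisfies $h_S(1,1)\leq\alpha h_S(1,0)+\beta h_S(0,1)$. A non-zero ideal of $R'$ is a fractional $R$-ideal, so it is generated by $g$ elements. Hence (ii) follows from the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:main}, with $n=g$.

Assume (ii). If $g\leq2$, then (i) holds because $\alpha,\beta\geq1$. Let $g\geq3$. By \cite[Lemma 4.5]{Mar}, generation by $g-1$ elements can be tested locally. By \cite[Corollary 5.6]{Mar}, the ideals of $R_\fm$ are generated by $\dim_{R/\fm}\tilde R/\fm\tilde R$ elements. So there is a maximal ideal $\fm$ such that $A=\tilde R/\fm\tilde R$ has dimension at least $g$ over $k=R/\fm$.

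The algebra $A$ is a product of algebras $k'[X]/(X^e)$, with $k'$ a finite extension of the finite field $k$. Each of these is generated over $k$ by the unit $\theta=\zeta+X$, where $\zeta$ generates the multiplicative group of $k'$. Indeed, raising $\theta$ to a large power of $\#k'$ gives $\zeta$. So Lemma \ref{lem:sub} applies.

Given $u$ and $v$, let $I,J\subseteq\tilde R$ be the preimages of the subspaces $U,V$ from that lemma. They are fractional ideals of $R'=R+\fm\tilde R$, and $I\tilde R=J\tilde R=\tilde R$. The product $IJ$ contains $\fm\tilde RJ=\fm\tilde R$, so it is the preimage of $UV$. With $q=\#k$, formula \eqref{eq:def} for $R'$ gives
\[
\nu(I)\leq q^{u-1},\qquad\nu(J)\leq q^{v-1},\qquad\nu(IJ)\geq q^{\min(uv,g)-1}.
\]
Applying (ii) to integral multiples of $I$ and $J$, we obtain (i).
\end{proof}

To sum up, staircases decide the inequalities \eqref{eq:nu} for the orders of a given field. For the inequalities of Theorem \ref{thm:pair} they also decide the question for the rings between a given $R$ and $\tilde R$. The last example shows that this second statement does not extend to all inequalities.

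\begin{example}
Let $K$ be a field of degree $8$ in which $2$ splits completely, and let $R=\Z+2\cO_K$. The ideal $2\cO_K$ needs $8$ generators. By Corollary \ref{cor:main}(a), the inequality $N(I^3)\geq N(I)^3$ fails in some order of $K$. We show that it holds in every order $R'\supseteq R$.

By Lemma \ref{lem:local} we may localize $R'$ at a maximal ideal, and only those above $2$ matter. The localization is $\Z+2T$, where its normalization $T$ is a principal ideal domain with $T/2T\simeq\F_2^w$ and $w\leq8$. After scaling $I$ we have $IT=T$. Then $I\supseteq2T$, so $I$ is the preimage of a subspace $U\subseteq\F_2^w$, say of dimension $u$, and $I^3$ is the preimage of $U^3$.

The coordinates of $\F_2^w$ restrict to non-zero linear forms on $U$, of which there are only $2^u-1$. Coordinates that agree on $U$ agree on $U^3$. Hence
\[
\dim U^3\leq\min(2^u-1,8)\leq3u-2,
\]
and so $\nu(I^3)\leq2^{3u-3}=\nu(I)^3$.
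\end{example}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{CL} G. F. Clements and B. Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combin. Theory 7 (1969), 230--238.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Fro} A. Fr\"ohlich, \emph{Invariants for modules over commutative separable orders}, Quart. J. Math. Oxford 16 (1965), 193--232.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem{Har} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966), 5--48.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge Univ. Press, 2006.

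\bibitem{LLSZ} J. Li, C. Luo, X. Song and Y. Zeng, \emph{Linear bounds and sharp exponential growth for commuting matrix algebra}, arXiv:2611.08135.

\bibitem{MQS} L. Ma, P. H. Quy and I. Smirnov, \emph{Colength, multiplicity, and ideal closure operations II}, arXiv:2305.12469.

\bibitem{Mar} S. Marseglia, \emph{Super-multiplicativity of ideal norms in number fields}, arXiv:1810.02238.

\bibitem{Ste} P. Stevenhagen, \emph{The arithmetic of number rings}, in: Algorithmic Number Theory, MSRI Publ. 44, Cambridge Univ. Press, 2008, 209--266.

\bibitem{Wat} K.-i. Watanabe, \emph{Chains of integrally closed ideals}, in: Commutative Algebra, Contemp. Math. 331, Amer. Math. Soc., 2003, 353--358.

\end{thebibliography}

\end{document}
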